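\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\s}{\sigma}

\title{A short solution of the Oberwolfach problem for single-flip $2$-factors with a long cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Burgess, Danziger and Traetta proved that the Oberwolfach problem $OP(F)$, together with its packing and covering versions, has a pyramidal solution when $F$ is a single-flip $2$-regular graph whose reflected cycle is longer than an explicit bound. We give a short, self-contained proof of this theorem, with a smaller bound.

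As in the original proof, we double a graceful labeling of a union of cycles and a path. The simplification is in the labeling. One end of the path is used to add all the odd cycles, and the other end to add all the even cycles. Each of the two tasks is done by a single construction, valid for every cycle length, so no small cases need separate treatment.
\end{abstract}

\section{Introduction}

We write $[\ell_1,\ldots,\ell_t]$ for the $2$-regular graph with cycles of lengths $\ell_1,\ldots,\ell_t$, and a left exponent indicates repetition. If $K$ is a list of integers, then $2K$ is obtained by doubling the value of each entry, and ${}^2K$ by listing each entry twice.

Let $F$ be a simple $2$-regular graph of order $v$, and let $\s\in\{-1,0,1\}$ satisfy $\s\equiv v-1\pmod 2$. The \emph{Oberwolfach problem} $OP^\s(F)$ asks for a decomposition into copies of $F$ of the graph $K_v-I$, $K_v$ or $K_v+I$, for $\s=-1$, $0$ or $1$ respectively, where $I$ is a $1$-factor. The case $\s=0$ is Ringel's question of 1967, and the other two are its maximum packing and minimum covering versions. A solution is \emph{$j$-pyramidal} if some group of its automorphisms fixes $j$ vertices and is sharply transitive on the rest.

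For $\s\in\{-1,0\}$ the problem is settled when all cycles of $F$ have the same length \cite{ASSW,HS}, when $F$ is bipartite \cite{BD,Hag}, and when $F$ has two cycles \cite{Tr13}; see the survey \cite{survey}. Solutions also exist for all sufficiently large orders \cite{GJKKO}, but that result gives neither an explicit bound nor any symmetry.

The graph $F$ is \emph{single-flip} if it has an involutory automorphism which reflects exactly one of its cycles. As observed in \cite{BDT}, these are the graphs
\begin{equation}\label{eq:F}
F=[h,2\ell_1,\ldots,2\ell_r,{}^2\ell_{r+1},\ldots,{}^2\ell_s],
\end{equation}
where $2\le \ell_1<\cdots<\ell_r$ and $h,\ell_{r+1},\ldots,\ell_s\ge3$. Given such an $F$, let $L$ be the list of those $\ell_i$ which are at least $3$. Put $a=1$ if some $\ell_i$ equals $2$, and $a=0$ otherwise. Let $L_0$ and $L_1$ be the lists of even and odd entries of $L$, and set
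\[
H_0=2|L_0|(\max L_0+3)-1,\qquad H_1=7^{|L_1|+a-1}(2\max L_1+1),
\]
with $H_0=1$ if $L_0$ is empty and $H_1=3$ if $L_1$ is empty. In this notation, the main theorem of Burgess, Danziger and Traetta reads as follows. (All statements and numbers quoted from \cite{BDT} refer to its 2020 arXiv version.)

\begin{thm}[{\cite[Theorem 1.2]{BDT}}]\label{thm:BDT}
Let $F$ be as in \eqref{eq:F}. If $h>16H_0+20H_1+29$, then $OP^\s(F)$ has a $(1-\s)$-pyramidal solution.
\end{thm}

Traetta \cite{Tr23} later solved $OP^\s(F)$, for $\s\in\{-1,0\}$, for every $F$ with a sufficiently long cycle. His proof takes the labelings of \cite{BDT} as its input, and his final solutions are not shown to be pyramidal. We know of no proof of Theorem~\ref{thm:BDT} other than the original one.

The purpose of this paper is to give a simpler proof. For any list $L$ of integers at least $3$ and any $a\in\{0,1\}$, let $k=|L_1|$, let $\lambda=\max L_1$ (with $\lambda=3$ if $k=0$), and define
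\begin{equation}\label{eq:M}
S=\sum_{\ell\in L_0}\Big(\frac{3\ell}{2}-1\Big),\qquad
M=M(L,a)=\max\big(5^k(\lambda+1+4a),\ 2S+9\big).
\end{equation}
We prove the following result, which implies Theorem~\ref{thm:BDT} (see Section~\ref{sec:OP}).

\begin{thm}\label{thm:main}
Let $F$ be as in \eqref{eq:F}. If $F$ has order at least $8M+8$, then $OP^\s(F)$ has a $(1-\s)$-pyramidal solution over a cyclic group.
\end{thm}

Following \cite{BDT}, a \emph{zillion graph} is a vertex-disjoint union of cycles and exactly one path, which may be a single vertex. A zillion graph of order $m$ is \emph{graceful} \cite{Rosa} if its vertices can be labeled bijectively with $m$ consecutive integers so that the absolute differences along the edges are $1,\ldots,m-1$. Our construction also gives the next result, which implies \cite[Theorem 1.4]{BDT}.

\begin{thm}\label{thm:graceful}
A zillion graph whose list of cycle lengths is $L$ is graceful whenever its order is at least $3M(L,0)+2$.
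\end{thm}

The overall plan is that of \cite{BDT}: label a zillion graph, then apply the doubling construction of Buratti and Traetta \cite{BT}. We also take from \cite{BDT} the idea of chaining one $\alpha$-labeling for each even cycle, the shape of the odd cycles, and the use of Abrham's labelings of paths \cite{Ab}. Four changes make the proof short.
\begin{enumerate}
\item Every even cycle comes from one graph, in which $i$ is joined to $i+3$ (Lemma~\ref{lem:even}). This replaces four lemmas of \cite{BDT} and the labelings imported there from \cite{Tr13}.
\item An odd cycle is added using only one end of the path, under a hypothesis which, once true, remains true (Lemma~\ref{lem:odd}). The induction can therefore start from a path, and no lists of base cases are needed.
\item The other end of the path stays at the middle of the label set, where all the even cycles can be attached at once. This replaces the matching of parameters in \cite[Lemma 3.5]{BDT}.
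\item An unpaired $4$-cycle of $F$, the case $a=1$, only changes the path we start from. It needs no separate labelings and no separate doubling theorem.
\end{enumerate}

Section~\ref{sec:prelim} introduces our coordinates and the doubling construction. Section~\ref{sec:ext} shows how to extend a labeling, and Section~\ref{sec:lab} builds the labelings we need. Theorems~\ref{thm:BDT} and~\ref{thm:main} are proved in Section~\ref{sec:OP}, and Section~\ref{sec:concl} contains closing remarks. All proofs are given in full and rely on no outside results.

\section{Preliminaries}\label{sec:prelim}

Let $\II(x,y)$ be the set of integers $i$ with $x\le i\le y$. If $\Gamma$ has its vertices in an additive group, then $\Gamma+g$ is its translate by $g$; vertices named $\infty$ or $\infty'$ are fixed by all translations.

\subsection{Labelings of zillion graphs}

Our labelings grow outwards from the middle, so we number the labels in Walecki's order $0,1,-1,2,-2,\ldots$. That is, vertices are positive integers, and vertex $i$ carries the label $\varphi(i)=(-1)^i\lfloor i/2\rfloor$. For every $m$, the labels of the vertices in $\II(1,m)$ are $m$ consecutive integers. The \emph{sum} of an edge $\{i,j\}$ is $i+j$, and its \emph{difference} is
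\begin{equation}\label{eq:diff}
|\varphi(i)-\varphi(j)|=
\begin{cases}
(i+j-1)/2 & \text{if $i+j$ is odd},\\
|i-j|/2 & \text{if $i+j$ is even}.
\end{cases}
\end{equation}

\begin{defn}
Let $a\in\{0,1\}$. A \emph{labeling of type $a$} and order $m$ is a zillion graph with vertex set $\II(1,m)$ whose edges have differences
\[
1+a,\ 2,\ 3,\ \ldots,\ m-1.
\]
\end{defn}

Thus type $0$ means graceful. In type $1$, the difference $1$ is missing and the difference $2$ occurs twice.

\subsection{The doubling construction}

The next lemma is a form of the construction in \cite{BT}. The three ways of closing the long cycle are known: see \cite{BR} for $\s=0$, \cite{HKR} for $\s=-1$, and \cite{BDT} for $\s=1$.

\begin{lem}\label{lem:double}
Let $\Gamma$ be a labeling of type $a$ and order $m\ge4$, and put $n=m+2a$. Suppose that every edge on a cycle of $\Gamma$ has a difference $d$ with $3\le d<n/2$. Split the list of cycle lengths of $\Gamma$ into two lists $K$ and $K'$, let $\s\in\{-1,0,1\}$, and let $F=[h,{}^a4,2K,{}^2K']$ have order $2n+1-\s$. Then $OP^\s(F)$ has a $(1-\s)$-pyramidal solution over $\Z_{2n}$.
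\end{lem}

\begin{proof}
Rename the vertices by their labels and translate, so that $V(\Gamma)=\II(0,m-1)$ and the difference of $\{x,y\}$ is $|x-y|$.

We first mark some edges. On each cycle belonging to $K$, mark one edge. If its difference is $d$, mark also the edge of difference $n-d$. Since $n/2<n-d\le n-3\le m-1$, this second edge exists and lies on the path. Different cycles give different values of $d$. If $a=1$, mark in addition one of the two edges of difference $2$, both of which lie on the path.

Now define a graph on $\Z_{2n}$ by replacing each edge $\{x,y\}$ of $\Gamma$ with the pair of edges
\[
\begin{array}{ll}
\{x,y\},\ \{x+n,y+n\} & \text{if it is unmarked},\\[2pt]
\{x,y+n\},\ \{x+n,y\} & \text{if it is marked}.
\end{array}
\]
If $a=1$, add the $4$-cycle $(m,\,m+1,\,m+n,\,m+n+1)$ on the four unused vertices. An edge of difference $d$ gives a pair with differences $\pm d$ in $\Z_{2n}$ if it is unmarked, and $\pm(n-d)$ if it is marked. So marking two edges of differences $d$ and $n-d$ just exchanges their roles. When $a=1$, the differences of $\Gamma$ are $2,2,3,\ldots,n-3$; the marked $2$ supplies $n-2$, and the $4$-cycle supplies $1$ and $n-1$. In both cases, therefore, each $d\in\II(1,n-1)$ belongs to exactly one pair of edges, and the two edges of a pair are translates of each other by $n$.

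Each cycle belonging to $K$ has one marked edge, so it becomes one cycle of twice the length. Each cycle belonging to $K'$ has none, so it becomes two cycles of the same length. The path, with ends $x\neq y$ say, becomes two disjoint paths from $\{x,x+n\}$ to $\{y,y+n\}$. Close these into one cycle by adding
\[
\begin{array}{ll}
\text{the edges $\{x,x+n\}$ and $\{y,y+n\}$} & \text{if $\s=1$},\\[2pt]
\text{the path $x,\infty,x+n$ and the edge $\{y,y+n\}$} & \text{if $\s=0$},\\[2pt]
\text{the paths $x,\infty,x+n$ and $y,\infty',y+n$} & \text{if $\s=-1$}.
\end{array}
\]
The resulting graph $\Sigma$ has order $2n+1-\s$, so it is isomorphic to $F$. Also $\Sigma+n=\Sigma$.

The graphs $\Sigma+i$, for $0\le i<n$, cover exactly once every edge with differences $\pm d$, $1\le d<n$, and every edge from $\Z_{2n}$ to an infinite vertex. They cover the $1$-factor $\{\{z,z+n\}\mid z\in\Z_{2n}\}$ exactly $1+\s$ times, and they do not cover $\{\infty,\infty'\}$. Hence they solve $OP^\s(F)$. Translation by $\Z_{2n}$ permutes these graphs, fixes the $1-\s$ infinite vertices, and is sharply transitive on the others.
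\end{proof}

\section{Labeling extension lemmas}\label{sec:ext}

We enlarge a labeling by placing an $\alpha$-labeling (in the sense of \cite{Rosa}) around it. In our coordinates this standard operation takes the following form.

\begin{defn}
Let $1\le p\le b$. A \emph{$(b,p)$-layer} is a zillion graph on $\II(1,b)$ whose edges have sums $3,5,\ldots,2b-1$, each once, and whose path has ends $p$ and $b+1-p$.
\end{defn}

Note that a $(b,p)$-layer is also a $(b,b+1-p)$-layer.

\begin{lem}\label{lem:attach}
Let $1\le f\le n$, and let $\Lambda$ be a $(b,p)$-layer with $p=n+1-f$. Let $\Lambda'$ be obtained from $\Lambda+n$ by adding the vertex $f$ and the edge $\{f,n+p\}$. Then the path of $\Lambda'$ has ends $f$ and $f+b$, and the edges of $\Lambda'$ have odd sums and differences $n,n+1,\ldots,n+b-1$. Consequently:
\begin{enumerate}
\item if $\Gamma$ is a labeling of type $a$ and order $n$ whose path has an end $f$, then $\Gamma\cup\Lambda'$ is a labeling of type $a$ and order $n+b$, in which that end has moved to $f+b$;
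\item if $\Gamma$ is an $(n,p)$-layer, then $\Gamma\cup\Lambda'$ is an $(n+b,p)$-layer.
\end{enumerate}
\end{lem}

\begin{proof}
The path of $\Lambda+n$ has ends $n+p$ and $n+b+1-p=f+b$. The added edge has sum $2n+1$, and the edges of $\Lambda+n$ have sums $2n+3,\ldots,2(n+b)-1$. The claims follow from \eqref{eq:diff}.
\end{proof}

We call the operation in (1) \emph{attaching $\Lambda$ at $f$}, and the one in (2) \emph{concatenation}. The next lemma is the even-order case of a result of Abrham \cite{Ab}. We include a proof for completeness.

\begin{lem}\label{lem:path}
If $b$ is even and $1\le p\le b$, then some $(b,p)$-layer is a path.
\end{lem}

\begin{proof}
We use induction on $b$, and may assume that $p\le b/2$. The path $Z=1,2,\ldots,p$ is a $(p,p)$-layer. If $p=b/2$, concatenate two copies of $Z$. If $p<b/2$ and $p$ is even, concatenate $Z$ with a $(b-p,p)$-layer which is a path; one exists by induction. If $p<b/2$ and $p$ is odd, the previous cases give a $(b,p+1)$-layer which is a path. Apply to it the permutation $(1\;2)(3\;4)\cdots(b-1\;\,b)$. Every edge has one odd and one even end, so its sum is unchanged. The ends $p+1$ and $b-p$ become $p$ and $b+1-p$.
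\end{proof}

Taking $p=n+1-f$ in Lemmas~\ref{lem:attach} and~\ref{lem:path} gives the following.

\begin{cor}\label{cor:Q}
Let $b$ be even and $1\le f\le n<f+b$. Then there is a path $Q(n,f,b)$ from $f$ to $f+b$, with vertex set $\{f\}\cup\II(n+1,n+b)$, whose edges have odd sums and differences $n,n+1,\ldots,n+b-1$.
\end{cor}

If $f$ is an end of the path of a labeling of order $n$, we call the addition of $Q(n,f,b)$ \emph{extending at $f$ by $b$}. This is possible whenever $b$ is even and $f+b>n$, and in particular for every even $b\ge n$.

\section{Constructing the labelings}\label{sec:lab}

\subsection{Even cycles}

\begin{lem}\label{lem:even}
Let $L_0$ be a list of even integers at least $4$, and let $S$ be as in \eqref{eq:M}. For every $b\ge S+6$ there is a $(b,3)$-layer whose list of cycle lengths is $L_0$.
\end{lem}

\begin{proof}
For $c\ge3$, let $B_c$ be the graph on $\II(1,c)$ with edges
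\[
\{1,2\},\qquad \{i,i+3\}\ \ (1\le i\le c-3),\qquad \{c-1,c\}.
\]
Their sums are $3,5,\ldots,2c-1$. The graph $B_3$ is the path $3,2,1$, and $B_4$ is the path $3,4,1,2$. If $c=3t-1$ with $t\ge2$, the edges $\{i,i+3\}$ form the three paths
\[
1,4,\ldots,c-1;\qquad 2,5,\ldots,c;\qquad 3,6,\ldots,c-2,
\]
and the other two edges close the first two paths into a $2t$-cycle. In all these cases $B_c$ is a $(c,3)$-layer.

Concatenate the layers $B_{3\ell/2-1}$ for $\ell\in L_0$, whose total order is $S$, with copies of $B_3$ and $B_4$ of total order $b-S$. This is possible because every integer at least $6$ is a sum of $3$s and $4$s.
\end{proof}

\subsection{Odd cycles}

The cycle in the next lemma is the one used in \cite[Lemma 5.3]{BDT}, and as there it repeats one difference, so that an edge of the path must be deleted. The new point is that we reconnect the two ends of the deleted edge to each other. The size of the detour depends only on their sum, which is known, so we need not know where the edge is.

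\begin{lem}\label{lem:odd}
Let $\Gamma$ be a labeling of type $a$ and order $n$ whose path has ends $e\ne f$, and let $t\ge1$ satisfy $n+f>4t$. Then there is a labeling of type $a$ and order $5n-2t+1$ whose path has ends $e$ and $f+2(n-t)$, and whose cycles are those of $\Gamma$ together with a $(2t+1)$-cycle having all its differences at least $n$.
\end{lem}

\begin{proof}
Since $f\le n$, we have $n>2t$. Put $b=2(n-t)$, so that $f+b>n+2t$. Add to $\Gamma$ the cycle and the path
\[
C=(n+1,\,n+2,\,\ldots,\,n+2t,\ 3n+1),\qquad Q_1=Q(n+2t,f,b).
\]
The result is a zillion graph on $\II(1,3n+1)$ whose path has ends $e$ and $f+b$. By \eqref{eq:diff}, the differences of $C$ are $n,n+1,\ldots,n+2t-1$ and $2n+t$. Those of $Q_1$ are $n+2t,\ldots,3n-1$. Thus $2n+t$ is repeated and $3n$ is missing.

Let $\{u,w\}$, with $u>w$, be the edge of $Q_1$ of difference $2n+t$. Its sum is odd, so $u+w=4n+2t+1$. Hence $u\ge 2n+t+1$ and $u+b\ge4n-t+1>3n+1$. We may therefore replace the edge $\{u,w\}$ with the path
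\[
Q_2=Q(3n+1,u,b)\quad\text{followed by the edge}\quad\{u+b,w\}.
\]
This last edge has sum $6n+1$, and so has difference $3n$. The path $Q_2$ supplies the vertices $3n+2,\ldots,5n-2t+1$ and the differences $3n+1,\ldots,5n-2t$. The replacement only subdivides an edge of the path, so it changes neither the cycles nor the ends.
\end{proof}

\begin{ex}
Let $\Gamma$ be the path $1,2,3,4$, with $e=1$, $f=4$ and $t=1$. Then $b=6$ and $C=(5,6,13)$, with differences $5,9,4$. We may take $Q_1=4,9,8,7,12,11,10$, in which the edge $\{12,7\}$ repeats the difference $9$, and $Q_2=12,15,14,17,16,19,18$. The final path is
\[
1,2,3,4,9,8,7,18,19,16,17,14,15,12,11,10,
\]
with differences $1,2,3,6,8,7,12,18,17,16,15,14,13,11,10$.
\end{ex}

\subsection{The general case}

The case $a=0$ of the following result proves Theorem~\ref{thm:graceful}.

\begin{thm}\label{thm:lab}
Let $L$ be a list of integers at least $3$, let $a\in\{0,1\}$, and let $M=M(L,a)$. For every $m\ge3M+2$ there is a labeling of type $a$ and order $m$ whose list of cycle lengths is $L$, and in which every edge on a cycle has its difference in $\II(3,2M+1)$.
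\end{thm}

\begin{proof}
Start with the path $1,2$ if $a=0$, and with the path $1,4,3,2$ if $a=1$. This is a labeling of type $a$ and order $2+2a$, with ends $1$ and $2$. Let $e\in\{1,2\}$ be the end whose parity is opposite to that of $m$. We leave $e$ untouched until the even cycles are added.

\emph{Odd cycles.} Extend at the other end by the even number $\lambda-1+2a\ge2+2a$. The order is now $n=\lambda+1+4a$, and the end other than $e$ is some $f\ge\lambda$. So $n+f>2\lambda>4t$ for every $2t+1\in L_1$. Lemma~\ref{lem:odd} only increases $n$ and $f$, so we can apply it once for each entry of $L_1$. The order is then at most $5^k(\lambda+1+4a)$.

\emph{Even cycles.} If the order is now at most $S+4$, extend at the end other than $e$ by whichever of $S+4$ and $S+5$ is even. Whether or not this was needed, the order $N$ now satisfies $S+5\le N\le M$. Put $b=N+3-e\ge S+6$. Lemma~\ref{lem:even} gives a $(b,3)$-layer with cycle lengths $L_0$. It is also a $(b,N+1-e)$-layer, so we can attach it at $e$. We obtain a labeling with cycle lengths $L$ and order
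\[
N'=2N+3-e\le2M+2,
\]
whose path has an end at $e+b=N+3$. Every cycle was added to a labeling of order at least $4$, so the differences on the cycles lie between $4$ and $N'-1\le 2M+1$.

\emph{Reaching order $m$.} By the choice of $e$, the number $m-N'$ is even. Since $m\ge3N+2$, we have
\[
(N+3)+(m-N')=m-N+e\ge2N+3>N'.
\]
Extending at $N+3$ by $m-N'$ completes the construction.
\end{proof}

\section{Solutions to the Oberwolfach problem}\label{sec:OP}

\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Let $F$ be as in \eqref{eq:F}. If $F$ has order at least $8M+8$, then $OP^\s(F)$ has a $(1-\s)$-pyramidal solution over a cyclic group.}

\begin{proof}
Let $K$ be the list of those $\ell_i\ge3$ with $i\le r$, and let $K'$ be the list $\ell_{r+1},\ldots,\ell_s$. Together they make up $L$, and $F=[h,{}^a4,2K,{}^2K']$. Write the order of $F$ as $2n+1-\s$. Then $n\ge4M+3$, so $m=n-2a\ge3M+2$ and $2M+1<n/2$. Hence the labeling of order $m$ given by Theorem~\ref{thm:lab} satisfies the hypotheses of Lemma~\ref{lem:double}.
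\end{proof}

It remains to compare the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:BDT}]
Clearly $S\le H_0$. We claim that also
\[
2\cdot5^{k-1}(\lambda+1+4a)\le H_1+1 .
\]
For $k=0$ the left side is at most $16/5$ and the right side is $4$. For $k=1$ the claim reads $2\lambda+2+8a\le7^a(2\lambda+1)+1$, which holds for both values of $a$. Each further increase of $k$ by one multiplies the left side by $5$ and the right side by more than $5$. This proves the claim. Since $H_0\ge1$ and $H_1\ge3$, it follows that
\[
8M+8\le\max(20H_1+28,\ 16H_0+80)<16H_0+20H_1+29<h.
\]
The order of $F$ is at least $h$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
Let $a=0$. Theorem~1.4 of \cite{BDT} states that a zillion graph with cycle lengths $L$ is graceful if its path has length at least $6H_0+7H_1+9$. Its order is then at least $m_0=6H_0+7H_1+10+\sum_{\ell\in L}\ell$. Now $3(2S+9)+2\le6H_0+29\le m_0$. Also $3\cdot5^k(\lambda+1)+2\le m_0$: the left side is $14$ for $k=0$, it is $15\lambda+17\le7H_1+10+\lambda$ for $k=1$, and it is at most $7H_1+2$ for $k\ge2$. So $m_0\ge 3M+2$, and that theorem follows from Theorem~\ref{thm:graceful}.
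\end{rem}

\section{Conclusion}\label{sec:concl}

We have proved Theorem~\ref{thm:BDT} for all three values of $\s$, with the same pyramidal symmetry, using one construction each for paths, even cycles and odd cycles, followed by one doubling. The new bound depends on the sum of the even $\ell_i$, rather than on their number times their maximum, and each further odd $\ell_i$ costs a factor of $5$ rather than $7$. We have not tried to optimize the constants, and we make no claim about the bounds given in \cite{BDT} for $2K_v$ or for special cycle structures.

Our bound is still exponential in the number of odd $\ell_i$, and the only source of this growth is Lemma~\ref{lem:odd}. The conjecture of \cite{BDT} that a path of polynomial length suffices for a zillion graph to be graceful is therefore not settled here.

\end{document}
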